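\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Zz}{\mathscr{Z}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The Hodge-type decomposition for $k$-Cauchy-Fueter complexes]
{On a short proof of the Hodge-type decomposition for $k$-Cauchy-Fueter
complexes over domains in the quaternionic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Markina and Wang showed that over a smooth bounded domain in $\mathbb H$
the $k$-Cauchy-Fueter complex admits a Hodge-type decomposition, has finite
dimensional first cohomology, and can be solved with a gain of one Sobolev
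derivative. We give an elementary proof of these results, for all $k\geq2$ at
once. Their boundary condition says that $k+1$ vector fields are tangent to the
boundary. We apply the classical integral identity for such fields and add the
results with weights $j!$. This produces a sum of squares which controls the
whole gradient. The theorems then follow from the Riesz representation theorem
and difference quotients.
\end{abstract}

\maketitle

\section{\bf Introduction}

The $k$-Cauchy-Fueter operator $D_0=D_0^{(k)}$ on $\mathbb H=\mathbb R^4$ is the
elliptic form of the massless field operator of helicity $k/2$ \cite{EPW}. For
$k\geq2$ it is the first arrow of the $k$-Cauchy-Fueter complex \cite{Wa10}
\begin{equation}\label{eq:complex}
0\longrightarrow C^\infty(\overline\Omega,\C^{k+1})\xrightarrow{D_0}
C^\infty(\overline\Omega,\C^{2k})\xrightarrow{D_1}
C^\infty(\overline\Omega,\C^{k-1})\longrightarrow0,
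\end{equation}
which is written out in section 2. Throughout, $k\geq2$ is fixed and
$\Omega\subset\mathbb H$ is a bounded domain with smooth boundary and outer unit
normal $\nu$. The basic problem is to solve $D_0u=f$ when $D_1f=0$.

Let $H^1_{(k)}(\Omega)$ and $H^2_{(k)}(\Omega)$ be the cohomology groups of
\eqref{eq:complex} at the second and third terms. A star denotes the formal
adjoint for the standard Hermitian products. For a first order operator $L$, the
matrix $L(\xi)$ is obtained by substituting $\xi_m$ for $\partial_{x_m}$. The
space of Hodge-type elements is
\[
\Hh=\Hh^1_{(k)}(\Omega)=\left\{h\in C^\infty(\overline\Omega,\C^{2k});\
D_0^*h=0,\ D_1h=0,\ D_0^*(\nu)h|_{\partial\Omega}=0\right\}.
\]
We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$, where
$s=0,1,2,\ldots$, and $(\cdot,\cdot)$ for the $L^2$ product. Orthogonality always
refers to this product. Constants $C$ depend only on $\Omega$, $k$ and $s$. The
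following is the main theorem of Chang, Markina and Wang
\cite[Theorem 1.1]{CMW}.

\begin{thm}\label{thm:CF}
{\rm(1)} The space $\Hh$ is finite dimensional, and $h\mapsto[h]$ is an
isomorphism from $\Hh$ onto $H^1_{(k)}(\Omega)$.

{\rm(2)} Let $f\in H^s(\Omega,\C^{2k})$. The equation $D_0u=f$ has a solution
$u\in H^{s+1}(\Omega,\C^{k+1})$ if and only if $D_1f=0$ and $f\perp\Hh$. In this
case there is a solution with $\|u\|_{s+1}\leq C\|f\|_s$.

{\rm(3)} Let $\Psi\in H^s(\Omega,\C^{k-1})$. The equation $D_1\psi=\Psi$ has
exactly one solution $\psi\in H^{s+1}(\Omega,\C^{2k})$ orthogonal to the kernel
of $D_1$ in $L^2$, and $\|\psi\|_{s+1}\leq C\|\Psi\|_s$. Moreover,
$H^2_{(k)}(\Omega)=0$.
\end{thm}

It is tied to the Laplacian $\square_1=D_0D_0^*+D_1^*D_1$ and the boundary value
problem
\begin{equation}\label{eq:bvp}
\square_1u=f\ \text{ on }\Omega,\qquad
D_0^*(\nu)u|_{\partial\Omega}=0,\qquad
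D_1^*(\nu)D_1u|_{\partial\Omega}=0,
\end{equation}
which is the subject of their second theorem \cite[Theorem 1.2]{CMW}. Let $P$ be
the orthogonal projection onto $\Hh$.

\begin{thm}\label{thm:BVP}
There is a linear operator $N$ on $L^2(\Omega,\C^{2k})$ which maps $H^s$ into
$H^{s+2}$ for every $s$, with $\|Nf\|_{s+2}\leq C\|f\|_s$, such that $u=Nf$
solves \eqref{eq:bvp} whenever $f\perp\Hh$. Every $f\in H^s(\Omega,\C^{2k})$ has
the orthogonal decomposition
\begin{equation}\label{eq:Hodge}
f=D_0D_0^*Nf+D_1^*D_1Nf+Pf.
\end{equation}
\end{thm}

We have made explicit three points that are tacit in \cite{CMW}. Boundedness of
$\Omega$ is used there through Rellich's theorem, and is included when the result
is recalled in \cite{Wa19}. The boundary condition in $\Hh$ is missing from the
definition displayed there, but is used in the proof; without it the space is
infinite dimensional. Uniqueness in (3) needs a normalization, since $D_1$
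annihilates constants; ours selects the solution constructed there. We also allow
$s=0$ in (2).

The proof in \cite{CMW} verifies the Shapiro-Lopatinskii condition for
\eqref{eq:bvp}, first for $k=2$ and then for $k>2$. This uses the exactness of a
sequence of polynomial modules, the Ehrenpreis-Malgrange-Palamodov theorem, and
the analysis of a tridiagonal boundary system. The Fredholm theory of regular
boundary value problems and an eigenfunction expansion then give the theorems.
We need none of these steps. Instead we prove, by one integration by parts, that
\[
\|f\|_1\leq C\left(\|D_0^*f\|_0+\|D_1f\|_0+\|f\|_0\right)
\qquad\text{if }D_0^*(\nu)f|_{\partial\Omega}=0.
\]
Apart from elementary Hilbert space and Sobolev space theory, the only result we
quote is the solvability of the scalar Dirichlet problem, for part (3).

Deriving Hodge theory from such an inequality is the method of Gaffney \cite{Ga},
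Friedrichs \cite{Fr} and Morrey \cite{Mo} for differential forms, and the
regularity argument is Nirenberg's \cite{Ni}. For the complex \eqref{eq:complex},
the closest earlier work is that of Wang \cite{Wa17,Wa19}, who adapted the $L^2$
method for $\overline\partial$ to it. Our calculation is an unweighted variant of
that method, and the matrix identity \eqref{eq:transpose} is
\cite[Lemma 2.1(3)]{Wa19}. The estimate \cite[Theorem 1.1]{Wa19} bounds a
weighted $L^2$ norm, for other Hermitian products, on $k$-pseudoconvex domains,
and gives a vanishing theorem there. The observation made here is that the
interior terms can be arranged to dominate the full gradient. The boundary term
can then be absorbed whatever its sign, so no convexity is needed. In another
direction, Li and Zhang \cite{LZ} proved that for $k=2$ the first cohomology with
coefficients smooth in the open domain vanishes exactly when
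$H^3(\Omega,\mathbb R)=0$.

Section 2 contains the algebra of the operators. The inequality is proved in
section 3, and regularity of weak solutions in section 4. In section 5 we deduce
Theorem \ref{thm:BVP} and then Theorem \ref{thm:CF}.

\section{\bf The $k$-Cauchy-Fueter operators}

\subsection{The complex in components}
Write $\partial_m=\partial_{x_m}$, $m=0,\ldots,3$, and define constant complex
vector fields $Z_A^a$, $A,a\in\{0,1\}$, by
\[
\begin{pmatrix}Z_0^0&Z_0^1\\ Z_1^0&Z_1^1\end{pmatrix}
=\begin{pmatrix}-\partial_2-i\partial_3&-\partial_0-i\partial_1\\
\partial_0-i\partial_1&-\partial_2+i\partial_3\end{pmatrix}.
\]
These are the fields $\nabla_A^{A'}$ of \cite{CMW}. They satisfy
\begin{equation}\label{eq:Z}
\overline{Z_0^0}=Z_1^1,\quad \overline{Z_1^0}=-Z_0^1,\quad
Z_0^0Z_1^1-Z_0^1Z_1^0=\Delta,\quad \sum_{A,a}|Z_A^ag|^2=2|\nabla g|^2.
\end{equation}
A $\C^{k+1}$-valued function $u$ has components $u_0,\ldots,u_k$. A
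$\C^{2k}$-valued function $f$ has components $f_{A,j}$, $0\leq j\leq k-1$, and we
put $f_{A,j}=0$ for all other $j$. Set
\[
t_j^a=t_j^a(f)=Z_0^af_{1,j}-Z_1^af_{0,j}.
\]
The operators of \eqref{eq:complex} are
\begin{align}
(D_0u)_{A,j}&=Z_A^0u_j+Z_A^1u_{j+1},&&0\leq j\leq k-1,\notag\\
(D_1f)_j&=t_j^0+t_{j+1}^1,&&0\leq j\leq k-2.\label{eq:D1}
\end{align}
If $f=D_0u$, then $t_j^0=\Delta u_{j+1}$ and $t_j^1=-\Delta u_j$, so $D_1D_0=0$.
By \eqref{eq:Z},
\begin{equation}\label{eq:D0*}
(D_0^*f)_j=-\sum_{A,a}\overline{Z_A^a}f_{A,j-a}=t_j^1-t_{j-1}^0,
\qquad 0\leq j\leq k.
\end{equation}
Put $Df=(D_0^*f,D_1f)$. The parallelogram law, applied to \eqref{eq:D1} and
\eqref{eq:D0*}, gives
\begin{equation}\label{eq:t}
|t|^2:=\sum_{j,a}|t_j^a|^2\leq|Df|^2.
\end{equation}

\subsection{The symbols and the boundary condition}
For real $\xi$, the symbol of $(f_{0,j},f_{1,j})\mapsto(t_j^0,t_j^1)$ is $|\xi|$
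times a unitary matrix. Hence $D$ is elliptic by \eqref{eq:t}:
\begin{equation}\label{eq:elliptic}
|D(\xi)w|\geq|\xi||w|,\qquad w\in\C^{2k}.
\end{equation}
No $t_j^a$ occurs twice in \eqref{eq:D0*}, or twice in \eqref{eq:D1}. Therefore
$D_0^*(\xi)$ is onto for $\xi\neq0$, and $D_1(\xi)$ times its Hermitian transpose
is $2|\xi|^2I$. It follows that
\begin{equation}\label{eq:D1D1*}
D_1D_1^*=-2\Delta,\qquad D_1^*(\nu)\text{ is injective},
\end{equation}
and that $\ker D_0^*(\nu)$ is a smooth subbundle of $\partial\Omega\times\C^{2k}$
of codimension $k+1$. We work in the following closed subspace of $H^1$:
\[
\V=\left\{f\in H^1(\Omega,\C^{2k});\ D_0^*(\nu)f|_{\partial\Omega}=0\right\}.
\]

The elements of $\V$ that are smooth on $\overline\Omega$ are dense in $\V$.
Indeed, let $\Pi$ be a smooth matrix function on $\overline\Omega$ which on
$\partial\Omega$ is the orthogonal projection onto $\ker D_0^*(\nu)$. If
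$f\in\V$, then $f-\Pi f\in H_0^1$. Choose $f_n\in C^\infty(\overline\Omega)$ and
$g_n\in C_0^\infty(\Omega)$ converging in $H^1$ to $f$ and to $f-\Pi f$. Then
$\Pi f_n+g_n\in\V$ converges to $f$.

For $\phi,\Psi,v\in H^1$, Green's formula gives
\begin{align}
(D_0\phi,v)&=(\phi,D_0^*v)\qquad\text{if }v\in\V,\label{eq:green0}\\
(D_1^*\Psi,v)&=(\Psi,D_1v)+\int_{\partial\Omega}\langle D_1^*(\nu)\Psi,v\rangle\,dS.
\label{eq:green1}
\end{align}
From now on $\nu$ is extended to a smooth vector field on $\overline\Omega$.

\section{\bf The coercive estimate}

\subsection{Vector fields tangent to the boundary}
For a complex vector field $V=\sum V^m\partial_m$ put
\[
q(V)=\sum_{m,n}\partial_mV^n\,\overline{\partial_nV^m}.
\]
The following identity is classical (cf. \cite[Theorem 3.1.1.1]{Gr}).

\begin{lem}\label{lem:tangent}
If $V$ is smooth on $\overline\Omega$ and $V\cdot\nu=0$ on $\partial\Omega$, then
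\[
\int_\Omega q(V)=\int_\Omega|\Div V|^2
-\int_{\partial\Omega}\sum_{m,n}(\partial_m\nu_n)V^m\overline{V^n}\,dS.
\]
\end{lem}

\begin{proof}
The field $W=(\Div\overline V)V-\sum_mV^m\partial_m\overline V$ has divergence
$|\Div V|^2-q(V)$. On $\partial\Omega$ we may differentiate
$\overline V\cdot\nu=0$ along the tangent field $V$. This gives
$W\cdot\nu=\sum(\partial_m\nu_n)V^m\overline{V^n}$. Apply the divergence theorem.
\end{proof}

\subsection{A sum of squares}

\begin{prop}\label{prop:coercive}
For all $f\in\V$ we have $\|f\|_1^2\leq C\left(\|Df\|_0^2+\|f\|_0^2\right)$.
\end{prop}

\begin{proof}
By density we may take $f$ smooth. Consider the vector fields
\[
V_j=\sum_{A,a}f_{A,j-a}\,\overline{Z_A^a},\qquad 0\leq j\leq k.
\]
By \eqref{eq:D0*}, $\Div V_j=-(D_0^*f)_j$ and $V_j\cdot\nu=-(D_0^*(\nu)f)_j$. So
Lemma \ref{lem:tangent} applies to each $V_j$. Since the $Z_A^a$ have constant
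coefficients,
\[
q(V_j)=\sum_{a,b}\sum_{A,B}Z_B^bf_{A,j-a}\,\overline{Z_A^af_{B,j-b}}.
\]
Let $T_j^a$ be the $(2\times2)$-matrix whose $(A,B)$ entry is $Z_A^af_{B,j}$.
Then $t_j^a=(T_j^a)_{01}-(T_j^a)_{10}$, and $\sum|T_j^a|^2=2|\nabla f|^2$ by
\eqref{eq:Z}. Any two $(2\times2)$-matrices satisfy
\begin{equation}\label{eq:transpose}
\sum_{A,B}X_{BA}\overline{Y_{AB}}
=\langle X,Y\rangle-(X_{01}-X_{10})\overline{(Y_{01}-Y_{10})},
\end{equation}
where $\langle X,Y\rangle=\sum X_{AB}\overline{Y_{AB}}$. Consequently
\begin{equation}\label{eq:sum}
\sum_{j=0}^kj!\,q(V_j)=F(T)-F(t),\qquad\text{where}\quad
F(x)=\sum_{j=0}^kj!\sum_{a,b}\langle x_{j-a}^b,x_{j-b}^a\rangle.
\end{equation}
Here $x=(x_j^a)$ is a family of matrices or of numbers, with $x_j^a=0$ unless
$0\leq j\leq k-1$. Shifting indices and using $(j+1)!=j\cdot j!+j!$, we find
\begin{equation}\label{eq:squares}
\begin{split}
F(x)&=\sum_{j=0}^kj!\left(|x_j^0|^2
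+2\operatorname{Re}\langle x_{j-1}^0,x_j^1\rangle+|x_{j-1}^1|^2\right)\\
&=\sum_{j=0}^{k-1}j!\left(\left|x_j^0+(j+1)x_{j+1}^1\right|^2+|x_j^1|^2\right).
\end{split}
\end{equation}
Thus $F$ is positive definite, and so $|\nabla f|^2\leq CF(T)$. On the other
hand, $F(t)\leq C|Df|^2$ by \eqref{eq:t}. Integrating \eqref{eq:sum} and applying
Lemma \ref{lem:tangent}, we obtain
\begin{equation}\label{eq:gradient}
\|\nabla f\|_0^2\leq C\|Df\|_0^2+C\int_{\partial\Omega}|f|^2\,dS.
\end{equation}
The last integral equals $\int_\Omega\Div(|f|^2\nu)$, which is at most
$C\|f\|_0\|f\|_1\leq\varepsilon\|f\|_1^2+C_\varepsilon\|f\|_0^2$. Taking
$\varepsilon$ small finishes the proof.
\end{proof}

\begin{rem}
The weights are essential. With positive weights $m_j$ in place of $j!$, the form
$F$ is positive definite exactly when $m_j^2<m_{j-1}m_{j+1}$ for
$1\leq j\leq k-1$. Equal weights just fail.
\end{rem}

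\begin{rem}
Although we do not need it, the Shapiro-Lopatinskii condition also follows. Let
$U=e^{ix\cdot\xi}u(x\cdot n)$, with $\xi\perp n$ and $u$ rapidly decreasing,
solve the homogeneous problem \eqref{eq:bvp} on the half-space $x\cdot n>0$. All
expressions sesquilinear in $U$ and its derivatives depend on $x\cdot n$ alone,
so the integrations by parts above can be done on a half-line. As $\nu$ is
constant, \eqref{eq:gradient} has no boundary term. Hence
$\int_0^\infty|\nabla U|^2\leq C\int_0^\infty|DU|^2
=C\int_0^\infty\langle\square_1U,U\rangle=0$, and $U=0$.
\end{rem}

\section{\bf Regularity of weak solutions}

Proposition \ref{prop:coercive} allows us to use difference quotients as for the
scalar Laplacian. We include the argument for completeness.

\begin{prop}\label{prop:regular}
Suppose that $f\in H^s$, $u\in\V$, and $(Du,Dv)=(f,v)$ for all $v\in\V$. Then
$u\in H^{s+2}$ and $\|u\|_{s+2}\leq C(\|f\|_s+\|u\|_1)$.
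\end{prop}

\begin{proof}
By induction on $s$ we may assume that $u\in H^{s+1}$. Put
$M=\|f\|_s+\|u\|_{s+1}$. By a partition of unity it suffices to prove
$\|w\|_{s+2}\leq CM$ for $w=\chi u$, where $\chi$ is a real cut-off function with
small support. The commutator $R=[D,\chi]$ is a smooth matrix function, and
\begin{equation}\label{eq:local}
(Dw,Dv)=(\chi f-R^*Du,v)+(Ru,Dv),\qquad v\in\V.
\end{equation}
Near a boundary point, choose coordinates $y$ in which $\Omega$ is $\{y_0>0\}$.
Choose also a smooth frame of $\C^{2k}$ in which the condition defining $\V$ is
the vanishing of the first $k+1$ components on $\{y_0=0\}$. For $v\in\V$
supported in this chart, the two sides of \eqref{eq:local} become
\begin{equation}\label{eq:chart}
\sum_{|\alpha|,|\beta|\leq1}\int\langle c_{\alpha\beta}\partial^\alpha w,
\partial^\beta v\rangle\,dy
=\sum_{|\beta|\leq1}\int\langle g_\beta,\partial^\beta v\rangle\,dy,
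\end{equation}
with smooth matrices $c_{\alpha\beta}$ and with
$\|g_\beta\|_{s+|\beta|}\leq CM$.

Let $\delta$ be a product of $s+1$ difference quotients of small step $h$ in
directions chosen from $y_1,y_2,y_3$. Both $\delta$ and its adjoint $\delta^*$
commute with derivatives and preserve the boundary condition. For smooth $c$ we
have, uniformly in $h$,
\begin{gather*}
\|\delta g\|_0\leq C\|g\|_{s+1},\qquad
\|\delta(cg)-c\,\delta g\|_0\leq C\|g\|_s,\\
\Big|\int\langle g,\delta^*\varphi\rangle\,dy\Big|\leq C\|g\|_s\|\varphi\|_1.
\end{gather*}
The second bound comes from the Leibniz rule for differences, and the third from
moving $s$ factors of $\delta^*$ onto $g$. Taking $v=\delta^*\delta w$ in
\eqref{eq:chart} therefore gives $\|D\delta w\|_0^2\leq CM\|\delta w\|_1$. Since
$\delta w\in\V$ and $\|\delta w\|_0\leq CM$, Proposition \ref{prop:coercive}
yields $\|\delta w\|_1\leq CM$. Letting $h\to0$, we see that every derivative of
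$w$ of order $s+2$ containing $\partial_{y_0}$ at most once has $L^2$ norm at
most $CM$.

In $\{y_0>0\}$, \eqref{eq:chart} is a second order system for $w$, and the
coefficient of $\partial_{y_0}^2w$ is invertible by \eqref{eq:elliptic}. So
$\partial_{y_0}^2w$ is a combination, with smooth coefficients, of the other
second derivatives of $w$, plus a term of $H^s$ norm at most $CM$.
Differentiating this relation $s$ times bounds the remaining derivatives of order
$s+2$, by induction on the number of factors $\partial_{y_0}$. In an interior
chart, difference quotients may be taken in all directions and this last step is
not needed.
\end{proof}

\section{\bf Proofs of main theorems}

Let $\Zz=\{g\in L^2(\Omega,\C^{2k});\ D_1g=0\text{ as a distribution}\}$. It
contains $\Hh$ and $D_0H^1$. We shall use the relations
\begin{equation}\label{eq:orth}
D_0H^1\perp\Hh,\qquad D_1^*H_0^1\perp\Zz.
\end{equation}
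The first follows from \eqref{eq:green0}, and the second from the density of
$C_0^\infty(\Omega)$ in $H_0^1$.

\begin{proof}[Proof of Theorem \ref{thm:BVP}]
By Proposition \ref{prop:regular} with $f=0$ and Sobolev's embedding theorem,
every $u\in\V$ with $Du=0$ is smooth on $\overline\Omega$. So $\Hh$ is the kernel
of $D$ on $\V$. Proposition \ref{prop:coercive} and Rellich's theorem show that
\begin{itemize}
\item[($*$)] every bounded sequence $u_n$ in $\V$ with $\|Du_n\|_0\to0$ has a
subsequence converging in $H^1$ to an element of $\Hh$.
\end{itemize}
Hence the unit ball of $\Hh$ is compact and $\dim\Hh<\infty$. In particular
$\|Pf\|_s\leq C\|f\|_0$. Also $\|u\|_1\leq C\|Du\|_0$ on $\V\cap\Hh^\perp$, since
otherwise ($*$) would produce a nonzero element of $\Hh\cap\Hh^\perp$.

Let $f\in L^2$. By the Riesz representation theorem there is a unique
$u=Nf\in\V\cap\Hh^\perp$ with
\begin{equation}\label{eq:weak}
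(Du,Dv)=(f-Pf,v)
\end{equation}
for all $v\in\V\cap\Hh^\perp$, and $\|u\|_1\leq C\|f\|_0$. Both sides vanish for
$v\in\Hh$, so \eqref{eq:weak} holds for all $v\in\V$. Proposition
\ref{prop:regular} now gives $\|Nf\|_{s+2}\leq C\|f\|_s$. Taking
$v\in C_0^\infty(\Omega)$ gives $\square_1u=f-Pf$, which is \eqref{eq:Hodge}.

The first boundary condition in \eqref{eq:bvp} holds because $u\in\V$. By
\eqref{eq:green0}, \eqref{eq:green1} and \eqref{eq:weak},
\[
0=(\square_1u,v)-(Du,Dv)
=\int_{\partial\Omega}\langle D_1^*(\nu)D_1u,v\rangle\,dS,\qquad v\in\V.
\]
Since $D_0^*(\nu)D_1^*(\nu)=0$, we may take $v=D_1^*(\nu)D_1u$, and this gives
the second boundary condition. By \eqref{eq:D1D1*} it means that
$D_1Nf\in H_0^1$. So the three terms of \eqref{eq:Hodge} are mutually orthogonal
by \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CF}]
Let $f\in\Zz$. The term $D_1^*D_1Nf$ lies in $\Zz$, because all other terms in
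\eqref{eq:Hodge} do. It is also orthogonal to $\Zz$ by \eqref{eq:orth}. Hence it
vanishes, and
\begin{equation}\label{eq:closed}
f=D_0(D_0^*Nf)+Pf,\qquad f\in\Zz.
\end{equation}

(1) We have already shown that $\dim\Hh<\infty$. If $f\in\Zz$ is smooth on
$\overline\Omega$, then so is $D_0^*Nf$, and $[f]=[Pf]$ by \eqref{eq:closed}.
Thus $h\mapsto[h]$ is onto. It is injective by \eqref{eq:orth}.

(2) The two conditions are necessary by $D_1D_0=0$ and \eqref{eq:orth}. If they
hold, then $u=D_0^*Nf$ is a solution by \eqref{eq:closed}, and
$\|u\|_{s+1}\leq C\|Nf\|_{s+2}\leq C\|f\|_s$.

(3) As in \cite{CMW}, we use the scalar Dirichlet problem
\cite[Chapter 5, \S1]{Ta}: there is a unique $w\in H^{s+2}\cap H_0^1$ with
$-2\Delta w=\Psi$, and $\|w\|_{s+2}\leq C\|\Psi\|_s$. By \eqref{eq:D1D1*},
$\psi=D_1^*w$ solves $D_1\psi=\Psi$ with the required estimate, and
$\psi\perp\Zz$ by \eqref{eq:orth}. Two solutions orthogonal to $\Zz$ differ by an
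element of $\Zz\cap\Zz^\perp=\{0\}$. If $\Psi$ is smooth on $\overline\Omega$,
then so is $\psi$, and therefore $H^2_{(k)}(\Omega)=0$.
\end{proof}

\end{document}
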